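\documentclass[12pt]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{corollary}{Corollary}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\epsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\begin{document}


\title[The Sharp Interface Limit Beyond Graphs]{The Sharp Interface Limit in Periodic Media Beyond Graphs and Smooth Standing Waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
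We study the Allen-Cahn equation with a periodic diffusion matrix in the diffusive scaling. When the matrix depends on one variable, we prove convergence to a unique anisotropic curvature flow obeying the Einstein relation, in every dimension, for arbitrary initial interfaces, and for all time. This was previously known for graphs. The same conclusion holds in every periodic medium whose degenerate directions of finite mobility form a set of zero length. In a completely general periodic medium, we prove that sharp interface limits exist along subsequences and move no faster than elliptic regularization predicts.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns the behavior as $\ep\to0^+$ of the equation
\begin{equation}\label{E: main}
u^\ep_t-\dv(a(\ep^{-1}x)Du^\ep)+\ep^{-2}W'(u^\ep)=0\quad\text{in }\R^d\times(0,\infty),
\end{equation}
where $a$ is a periodic, uniformly elliptic matrix field and $W$ has two wells of equal depth at $\pm1$. Up to a time change, \eqref{E: main} is the $L^2$ gradient flow of the energy with density
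\begin{equation}\label{E: energy}
e_\ep(u)=\tfrac{\ep}{2}\,a(\ep^{-1}x)Du\cdot Du+\ep^{-1}W(u).
\end{equation}
Ansini, Braides, and Chiad\`o Piat \cite{ABC} showed that this energy $\Gamma$-converges to an anisotropic perimeter with a surface tension $\varphi$. One expects the interface between the phases $\{u^\ep\approx1\}$ and $\{u^\ep\approx-1\}$ to follow a gradient flow of that perimeter. In level set form, the expected law is
\begin{equation}\label{E: level set}
\phi_t=\tr\big(G(D\phi)D^2\phi\big),\qquad G=M^{-1}D^2\varphi,
\end{equation}
where the scalar coefficient $M$ is called the mobility. The formula for $G$ is the \emph{Einstein relation}.

\subsection{Motivation}
Barles and Souganidis \cite{BS} derived a sharp interface limit for \eqref{E: main} under the hypothesis that there is a smooth family of pulsating standing waves, one for each direction. Morfe \cite{M1} characterized these waves variationally and found that the hypothesis can fail even when $a$ is smooth and depends on a single variable. As noted in \cite{M2}, the only known examples that satisfy it have constant $a$.

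Suppose that $a$ depends only on $x_1,\dots,x_k$, and let $\Sigma=\R^k\times\{0\}$. It is proved in \cite{M1} that the waves are smooth in directions outside $\Sigma$. When $k<d$, this leads to \eqref{E: level set} for interfaces that are graphs in a direction orthogonal to $\Sigma$ and stay at bounded distance from a hyperplane. The graph assumption keeps the normal away from $\Sigma$, where $\varphi$ may have corners and $M$ may be infinite. It excludes every closed interface, even a circle in the plane.

\begin{question}
Does the sharp interface limit in laminar media hold for arbitrary initial interfaces?
\end{question}

When $k=d$, every direction is degenerate, and the known barrier constructions are unavailable.

\begin{question}
In a general periodic medium, do sharp interfaces persist on the diffusive time scale? Is their speed controlled by $\varphi$ and $M$?
\end{question}

\subsection{Overview of the Results}
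Let $Z$ be the set of unit vectors in $\Sigma$ at which $M$ is finite. Our results, stated precisely in Section \ref{S: results}, are the following.
\begin{itemize}
\item[(1)] If $\mathcal H^1(Z)=0$, then \eqref{E: level set} is well posed and describes the limit of \eqref{E: main} for all continuous initial data and all times. The hypothesis is automatic when $k=1$, so Question 1 is settled for every layered medium, and in particular for every laminar medium in the plane.
\item[(2)] For every $k<d$, the same is true for all uniformly continuous graphs, with no condition on $Z$.
\item[(3)] In every periodic medium, sharp interface limits exist along subsequences. They move no faster than the elliptically regularized Einstein relation allows. In particular, their speed is bounded by their curvature, with an optimal constant.
\end{itemize}
We do not prove that the limit in (3) is unique when $\mathcal H^1(Z)>0$. See Remark \ref{R: open}.

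The main new ingredient is a speed limit, Proposition \ref{P: speed}, which does not require a smooth standing wave in any direction. Its proof rests on the observation that the running minimum in time of a solution satisfies a one-sided minimality inequality that includes the dissipation. Adding $\delta/2$ times the dissipation to the energy gives an Allen-Cahn functional in space-time. This functional is laminar whatever $a$ may be, because nothing depends on $t$, so its $\Gamma$-limit can be calibrated. Comparing the two bounds gives a differential inequality, which shows that the region where the interface outruns the regularized flow is exponentially small in $1/\delta$.

\subsection{Related literature}
The closest work is \cite{M1}, from which we take the properties of the standing waves. Graphs in laminar media had earlier been treated for a sharp interface model by Barles, Cesaroni, and Novaga \cite{BCN}. In \cite{M2}, Morfe obtained a limit for arbitrary data when $a$ is constant and the coefficient of $u_t$ oscillates. We follow that paper in combining the equation at good normals with weaker information at the others. Feldman and Morfe \cite{FM} constructed media whose plane-like minimizers have gaps in every direction. By means of stationary barriers, they also found planar media in which every interface is pinned. Corollary \ref{C: frozen} shows that gaps in every direction already force the limit to be stationary, in any dimension.

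Several of our tools are adapted from elsewhere. Elliptic regularization of curvature flows goes back to Evans and Spruck \cite{ES} and Ilmanen \cite{Il}; see \cite{ADMS} for a recent anisotropic version. One-sided minimality is a familiar property of mean convex flows \cite{Wh,DL}. Lemma \ref{L: density} is a version of the density estimate of Caffarelli and C\'ordoba \cite{CC}. Penalizations adapted to the singular directions of a level set equation appear in \cite{OS,GSS,Is,MS}, and Wulff shapes are standard barriers for crystalline flows \cite{CMNP}.

\subsection{Organization of the Paper}
Sections \ref{S: results} and \ref{S: notation} contain the statements and the notation, and Section \ref{S: prelim} collects preliminary facts. The speed limit is proved in Section \ref{S: speed}. Section \ref{S: barriers} shows that the limiting phases give sub- and supersolutions of \eqref{E: level set}, and Section \ref{S: comparison} proves a comparison principle for these. The main theorems are deduced in Section \ref{S: proofs}.

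\section{Statement of Main Results}\label{S: results}

Throughout, $d\ge2$, $k\in\{1,\dots,d\}$, $\alpha\in(0,1)$, and
\begin{gather}
a\in C^{1,\alpha}(\R^d)\text{ is symmetric and }\mathbb Z^k\times\R^{d-k}\text{-periodic},\quad 0<\lambda\Id\le a\le\Lambda\Id,\label{A: a}\\
W\in C^{2,\alpha}([-1,1]),\quad W(\pm1)=W'(\pm1)=0<W''(\pm1),\label{A: W}\\
W'>0\text{ in }(-1,0),\quad W'<0\text{ in }(0,1).\label{A: sign}
\end{gather}
The choice $k=d$ allows an arbitrary periodic medium. We set $\Sigma=\R^k\times\{0\}\subseteq\R^d$.

\subsection{The effective equation}
For $p\in\R^d$ and $\delta\ge0$, consider the Lagrangian of \cite{M1},
\[
\mathscr T^\delta_p(U)=\int_{\R\times\T^k}\Big(\frac\delta2(\partial_sU)^2+\frac12a(y)\cD_pU\cdot\cD_pU+W(U)\Big)\,dy\,ds,\qquad \cD_p=p\,\partial_s+D_y.
\]
Let $\varphi^\delta(p)$ be its infimum over functions with $|U|\le1$ and $U(\cdot+s,\cdot)\to\pm1$ in $L^1_{\rm loc}$ as $s\to\pm\infty$. The surface tension is $\varphi=\varphi^0$. If $\delta>0$ or $p\notin\Sigma$, there is a minimizer $U^\delta_p$, unique up to translation in $s$, and we put
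\[
M^\delta(p)=\int_{\R\times\T^k}(\partial_sU^\delta_p)^2\,dy\,ds,\qquad G^\delta(p)=M^\delta(p)^{-1}D^2\varphi^\delta(p).
\]
Outside $\Sigma$ we write $G=G^0$. The mobility of \cite{M1} is the monotone limit
\[
M(p)=\lim_{\delta\to0^+}M^\delta(p)\in(0,\infty].
\]
In this convention, a large value of $M$ means slow motion. Finally, let
\[
Z=\{e\in S^{d-1}\cap\Sigma\mid M(e)<\infty\}.
\]

Since $G$ is undefined on $\Sigma$, we supplement \eqref{E: level set} by comparison with limits of barriers for the regularized equation.

\begin{definition}\label{D: barrier}
Let $\Omega\subseteq\R^d$ be bounded and open, and let $\eta>0$. We write $g\in\sB^\pm(\Omega,\eta)$ if $g$ is the uniform limit in $\overline\Omega$, as $\delta\to0^+$, of functions $g^\delta\in C^2(\R^d)$ with $\sup_\delta\|Dg^\delta\|_{L^\infty(\Omega)}<\infty$ and
\[
\pm\tr\big(G^\delta(Dg^\delta)D^2g^\delta\big)\le\eta\quad\text{in }\Omega.
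\]
\end{definition}

\begin{definition}\label{D: solution}
A bounded lower semi-continuous function $v$ in $\R^d\times[0,\infty)$ is a \emph{supersolution} of \eqref{E: level set} if the following hold.
\begin{itemize}
\item[(a)] If $\Psi$ is smooth and $v-\Psi$ has a local minimum at a point where $t>0$ and $D\Psi\notin\Sigma$, then $\Psi_t\ge\tr(G(D\Psi)D^2\Psi)$ at that point.
\item[(b)] If $g\in\sB^-(\Omega,\eta)$ and $Q=\Omega\times(t_1,t_2)$ with $0\le t_1<t_2$, then
\[
\inf_Q\,(v-g+\eta t)\ge\min_{\partial_pQ}\,(v-g+\eta t).
\]
\end{itemize}
A bounded upper semi-continuous function $u$ is a \emph{subsolution} if it satisfies the reverse of \emph{(a)} at local maxima and $\sup_Q(u-g-\eta t)\le\max_{\partial_pQ}(u-g-\eta t)$ for all $g\in\sB^+(\Omega,\eta)$. A \emph{solution} is both a sub- and a supersolution.
\end{definition}

Condition (a) is the Einstein relation wherever $G$ is defined. Condition (b) is the precise sense in which the interface moves no faster than elliptic regularization predicts.

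\subsection{Convergence}

\begin{theorem}\label{T: main}
Assume \eqref{A: a}--\eqref{A: sign}, let $\phi_0\in BUC(\R^d)$, and suppose that one of the following holds:
\begin{itemize}
\item[(A)] $\mathcal H^1(Z)=0$;
\item[(B)] $k<d$ and $\phi_0(x)=\tanh\big(x\cdot e-\mathcal U(x-(x\cdot e)e)\big)$, where $e\in S^{d-1}\cap\Sigma^\perp$ and $\mathcal U$ is uniformly continuous.
\end{itemize}
Then:
\begin{itemize}
\item[(i)] There is a unique solution $\phi$ of \eqref{E: level set} with $\phi(\cdot,0)=\phi_0$. It is the locally uniform limit as $\delta\to0^+$ of the viscosity solutions of
\begin{equation}\label{E: regularized}
\phi^\delta_t=\tr\big(G^\delta(D\phi^\delta)D^2\phi^\delta\big),\qquad\phi^\delta(\cdot,0)=\phi_0.
\end{equation}
\item[(ii)] If $u_0\in C(\R^d;[-1,1])$ satisfies $\{\pm u_0>0\}=\{\pm\phi_0>0\}$, then the solutions of \eqref{E: main} with $u^\ep(\cdot,0)=u_0$ satisfy
\[
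\lim_{\ep\to0^+}u^\ep=\pm1\quad\text{locally uniformly in }\{\pm\phi>0\}\cap\{t>0\}.
\]
\end{itemize}
\end{theorem}

Every continuous $u_0$ admits a $\phi_0\in BUC(\R^d)$ with the same signs, so (A) places no restriction on the initial interface. Case (B) extends \cite[Theorem 8]{M1} by removing the requirements that the graph lie near a hyperplane and that $W\in C^{4,\alpha}$. When $k=1$, the set $Z$ has at most two points, and we obtain

\begin{corollary}\label{C: layered}
If $a$ depends only on $x_1$, the conclusions of Theorem \ref{T: main} hold for every $\phi_0\in BUC(\R^d)$.
\end{corollary}

When $k=d$, condition (a) is vacuous and $\phi(x,t)=\phi_0(x)$ is a solution. Hence

\begin{corollary}\label{C: frozen}
If $M(e)=\infty$ for $\mathcal H^1$-almost every $e\in S^{d-1}$, then interfaces do not move: for every $u_0\in C(\R^d;[-1,1])$, we have $u^\ep\to\pm1$ locally uniformly in $\{\pm u_0>0\}\times(0,\infty)$.
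\end{corollary}

If $M(e)<\infty$, then $\mathscr T^0_e$ has a minimizer with $\partial_sU\in L^2$ \cite[Section 7]{M1}, so the family of plane-like minimizers it generates has no jumps. Thus (A) holds whenever there are gaps in every direction of $\Sigma$.

\subsection{General periodic media}
Let $\Theta(r)=\max\{-1,\min\{r,1\}\}$.

\begin{theorem}\label{T: general}
Assume only \eqref{A: a}--\eqref{A: sign}. Given $u_0\in UC(\R^d;[-1,1])$ and $\ell\in\R$, let $u^\ep_\ell$ solve \eqref{E: main} with initial datum $\Theta(u_0-\ell)$. Every sequence $\ep\to0^+$ has a subsequence for which there is a solution $\phi\in BUC(\R^d\times[0,\infty))$ of \eqref{E: level set}, with $\phi(\cdot,0)=u_0$, such that, for every $\ell$,
\[
u^\ep_\ell\to\pm1\quad\text{locally uniformly in }\{\pm(\phi-\ell)>0\}\cap\{t>0\}.
\]
Moreover, with $\Pi$ the orthogonal projection onto $(D\phi)^\perp$, we have in the viscosity sense
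\begin{equation}\label{E: curvature bound}
-\Lambda\tr(\Pi D^2\phi\,\Pi)_-\le\phi_t\le\Lambda\tr(\Pi D^2\phi\,\Pi)_+.
\end{equation}
\end{theorem}

The choice $\ell=0$ gives the solution with datum $u_0$. The set $\{\phi=\ell\}$ is Lebesgue null for all but countably many $\ell$. The constant in \eqref{E: curvature bound} cannot be improved, as $a\equiv\Lambda\Id$ shows.

\begin{remark}\label{R: open}
\emph{One would like the whole family to converge in Theorem \ref{T: general}. We leave this open when $\mathcal H^1(Z)>0$. Our method bounds the speed from above at normals in $Z$, but gives no matching lower bound. Since cylinders are admissible initial data, the unrestricted laminar problem with a given $k\ge2$ contains the general periodic problem in $\R^k$.}
\end{remark}

\section{Notation}\label{S: notation}

We write $\Pi_p$ for the orthogonal projection onto $p^\perp$, so that $\Pi_0=\Id$. A symmetric matrix is decomposed spectrally as $X=X_+-X_-$. The parabolic boundary of $Q=\Omega\times(t_1,t_2)$ is $\partial_pQ=(\overline\Omega\times\{t_1\})\cup(\partial\Omega\times[t_1,t_2])$. The half-relaxed limits as $\ep\to0^+$ are $\liminf_*$ and $\limsup^*$. The space $BC^2$ consists of functions on $\R\times\T^k$ with bounded continuous derivatives up to order two. The positive constants $c,C$ may change from line to line and never depend on $\ep$.

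We extend $W$ to $\R$ as a $C^2$ function that is quadratic on each side of $[-1,1]$. Solutions of \eqref{E: main} always take values in $[-1,1]$. In Sections \ref{S: prelim}--\ref{S: barriers}, $\ep$ may be restricted to any sequence tending to zero.

\section{Preliminaries}\label{S: prelim}

\subsection{Standing waves}
The block matrix field $a\oplus1$ is a laminar medium in $\R^{d+1}$, and its Lagrangian in the direction $(p,q)$ is $\mathscr T_p^{q^2}$. The following facts are therefore contained in \cite[Theorem 4 and Section 7]{M1}. The statements about derivatives in $(s,y)$ follow from those given there by Schauder estimates.

\begin{prop}[\cite{M1}]\label{P: waves}
Suppose that $\delta>0$ or $p\notin\Sigma$, and normalize $U^\delta_p$ by $\int_{\T^k}U^\delta_p(0,y)\,dy=0$.
\begin{itemize}
\item[(i)] We have $\partial_sU^\delta_p>0$, and $p\mapsto U^\delta_p$ is $C^1$ with values in $BC^2$. The functions $1-|U^\delta_p|$ and $D_pU^\delta_p$ decay exponentially as $|s|\to\infty$, together with their first two derivatives in $(s,y)$, locally uniformly in $p$.
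\item[(ii)] If $p\notin\Sigma$, $U=U^0_p$, and $V=\partial_sU$, then the uniformly elliptic operator
\[
\mathcal L_pP=-\cD_p\cdot(a\cD_pP)+W''(U)P
\]
maps $H^2(\R\times\T^k)$ onto the orthogonal complement of $V$ in $L^2$, and $D\varphi(p)=\int V\,a\cD_pU\,dy\,ds$.
\item[(iii)] The function $\hat\varphi(p,q)=\varphi^{q^2}(p)$ is convex and positively one-homogeneous in $\R^{d+1}$. Outside $\Sigma\times\{0\}$, it is $C^2$, the function $M^{q^2}(p)$ is continuous and positively homogeneous of degree $-1$, and $D^2\hat\varphi(p,q)\le M^{q^2}(p)(\Lambda\Id\oplus1)$.
\item[(iv)] $M^\delta(p)$ is non-increasing in $\delta$.
\end{itemize}
\end{prop}

It follows that $M$ is lower semi-continuous and positively homogeneous of degree $-1$, that $M(0)=\infty$, and that $G^\delta\to G$ locally uniformly outside $\Sigma$. Since $D^2\hat\varphi(p,q)$ annihilates $(p,q)$, we also have, for $\delta,\kappa>0$,
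\begin{equation}\label{E: G bounds}
G^{\kappa^2\delta}(\kappa p)=G^\delta(p),\qquad 0\le G^\delta\le\Lambda\Id,\qquad G^\delta(p)\le\Lambda\Pi_p+\delta|p|^{-2}\Id\quad(p\ne0).
\end{equation}
Using $U^\delta_p$ as a competitor for $\varphi(p)$ gives
\begin{equation}\label{E: concavity}
\varphi^\delta(p)\ge\varphi(p)+\tfrac\delta2M^\delta(p).
\end{equation}

Next, we state the compactness and lower bound parts of the $\Gamma$-convergence theorem of \cite{ABC} for the medium $a\oplus\delta$. The surface tension is identified in \cite[Theorem 3 and Section 7]{M1}.

\begin{prop}[\cite{ABC,M1}]\label{P: gamma}
Let $\delta>0$, let $O\subseteq\R^d\times\R$ be open, and let $z^\ep:O\to[-1,1]$ be such that $e_\ep(z^\ep)+\frac{\delta\ep}2(z^\ep_t)^2$ is bounded in $L^1_{\rm loc}(O)$. Along a subsequence, $z^\ep\to2\chi_E-1$ in $L^1_{\rm loc}(O)$ for a set $E$ of locally finite perimeter. If $n=(n_x,n_t)$ is its inner normal, then any vague limit of these energy densities along the subsequence dominates the restriction of $\hat\varphi(n_x,\sqrt\delta\,n_t)\mathcal H^d$ to $\partial^*E$.
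\end{prop}

\subsection{The two phases}
By Schauder estimates, solutions of \eqref{E: main} satisfy
\begin{equation}\label{E: schauder}
\ep|Du^\ep|+\ep^2|D^2u^\ep|+\ep^2|u^\ep_t|\le C\quad\text{for }t\ge\ep^2.
\end{equation}

\begin{lemma}\label{L: generation}
Let $c_0\in(0,1)$, $r>0$, and $t_0\ge0$. If $\ep$ is small, depending on $c_0$ and $r$, and $u^\ep(\cdot,t_0)\ge c_0$ in $B(x_0,2r)$, then $u^\ep(\cdot,t_0+\ep^{3/2})>1-\ep^{d+1}$ in $\overline{B(x_0,r)}$.
\end{lemma}

\begin{proof}
We may take $t_0=0$. Let $\zeta'=-W'(\zeta)$ with $\zeta(0)=c_0$. By \eqref{A: W} and \eqref{A: sign}, $1-\zeta(\tau)\le Ce^{-c\tau}$. The difference $\zeta(\ep^{-2}t)-u^\ep$ solves a linear equation whose zeroth order coefficient is bounded by $C\ep^{-2}$. If $C_1$ is large, then
\[
b=2\exp\Big(\ep^{-1}\big(\sqrt{|x-x_0|^2+\ep^2}-2r\big)+C_1\ep^{-2}t\Big)
\]
is a supersolution of that equation, and it dominates the difference at $t=0$. Thus $u^\ep\ge\zeta(\ep^{-2}t)-b$. At time $\ep^{3/2}$, the right-hand side is at least $1-C\exp(-c\ep^{-1/2})$ in $\overline{B(x_0,r)}$.
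\end{proof}

The \emph{positive and negative phases} of a family $(u^\ep)$ are the open sets
\[
\cP=\{\liminf\nolimits_*u^\ep>0\}\cap\{t>0\},\qquad\cN=\{\limsup\nolimits^*u^\ep<0\}\cap\{t>0\}.
\]
Lemma \ref{L: generation} shows that, on any compact subset of $\cP$,
\begin{equation}\label{E: bulk}
u^\ep>1-\ep^{d+1}\quad\text{for small }\ep.
\end{equation}
Replacing $u^\ep$ by $-u^\ep$ and $W$ by $W(-\,\cdot)$ exchanges $\cP$ and $\cN$ and replaces $G^\delta(p)$ by $G^\delta(-p)$. Every statement below about $\cP$ and supersolutions therefore has a counterpart for $\cN$ and subsolutions.

\section{A Speed Limit in Arbitrary Periodic Media}\label{S: speed}

The goal of this section is

\begin{prop}\label{P: speed}
Let $g\in\sB^-(\Omega,\eta)$, let $K\subseteq\Omega$ be compact, and let $t_2>0$. Suppose that $u^\ep$ solves \eqref{E: main} for $t>-\ep^2$ and that, for small $\ep$, we have $u^\ep>1-\ep^{d+1}$ in
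\[
(\overline\Omega\times\{0\})\cup\{(x,t)\in(\Omega\setminus K)\times[0,t_2]\mid\eta t\le g(x)\}.
\]
Then $\{(x,t)\in\Omega\times(0,t_2)\mid\eta t<g(x)\}\subseteq\cP$.
\end{prop}

\subsection{The running minimum}
Under these hypotheses, define $z^\ep$ in $\Omega\times\R$ by $z^\ep=1$ for $t\le0$ and
\[
z^\ep(x,t)=\min\Big\{1,\ \ep^{d+1}+\min_{0\le\tau\le t\wedge t_2}u^\ep(x,\tau)\Big\}\quad\text{for }t\ge0.
\]
This function is Lipschitz and non-increasing in $t$, and $|Dz^\ep|\le C\ep^{-1}$.

\begin{lemma}\label{L: one sided}
Let $t>0$, and let $v:\Omega\to[-1,1]$ be Lipschitz with $\{z^\ep(\cdot,t)<v\}\subset\subset\Omega$. Then, with $C$ independent of $t$ and $v$,
\begin{equation}\label{E: one sided}
\int_{\{z^\ep(\cdot,t)<v\}}e_\ep(z^\ep(\cdot,t))\,dx+\int_0^t\!\!\int_{\{z^\ep(\cdot,\tau)<v\}}\ep(z^\ep_t)^2\,dx\,d\tau\le\int_{\{z^\ep(\cdot,t)<v\}}e_\ep(v)\,dx+C\ep^d.
\end{equation}
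\end{lemma}

\begin{proof}
Write $z=z^\ep$. Since $z$ is constant in time after $t_2$, we may assume $t\le t_2$. Let $\tilde u=\min\{1,u^\ep+\ep^{d+1}\}$ for $t\ge0$, and let $\tilde u=1$ for $t\le0$. Note that $\tilde u=1$ near $\overline\Omega\times\{0\}$. By Kato's inequality, a minimum of finitely many Lipschitz weak supersolutions is a weak supersolution. Hence $w=\tilde u$ satisfies
\[
w_t-\dv(a(\ep^{-1}x)Dw)+\ep^{-2}W'(w)\ge-C\ep^{d-1}\quad\text{weakly in }\Omega\times(-\infty,t_2).
\]
In this set, $z=\inf_{h\ge0}\tilde u(\cdot,\cdot-h)$ is a uniform limit of equi-Lipschitz finite minima, so it satisfies the same inequality. Since $z_t\le0$, for almost every $\tau<t_2$ and every Lipschitz $\xi\ge0$ with compact support in $\Omega$,
\begin{equation}\label{E: weak super}
\int_\Omega\big(\ep\,a(\ep^{-1}x)Dz\cdot D\xi+\ep^{-1}W'(z)\xi\big)\,dx\ge\int_\Omega(\ep|z_t|-C\ep^d)\,\xi\,dx\quad\text{at time }\tau.
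\end{equation}

Put $f(\tau)=z(\cdot,\tau)\wedge v$ and $\mathcal F(w)=\int_\Omega e_\ep(w)\,dx$. For $h>0$ and $\tau\le t$, the function $\xi=f(\tau-h)-f(\tau)$ is non-negative and compactly supported, and $f(\tau)=z(\cdot,\tau)$ wherever $\xi>0$. Using \eqref{E: weak super} and the bound on $W''$, we get, for almost every $\tau$,
\begin{align*}
\mathcal F(f(\tau-h))-\mathcal F(f(\tau))&=\mathcal F(z(\cdot,\tau)+\xi)-\mathcal F(z(\cdot,\tau))\\
&\ge\int_\Omega(\ep|z_t|-C\ep^d)\,\xi\,dx-C\ep^{-1}\int_\Omega\xi^2\,dx.
\end{align*}
Divide by $h$, integrate over $\tau\in(0,t)$, and let $h\to0^+$. The left-hand side becomes $\mathcal F(v)-h^{-1}\int_{t-h}^t\mathcal F(f(\tau))\,d\tau$, whose upper limit is at most $\mathcal F(v)-\mathcal F(f(t))$ by lower semi-continuity. On the right, $\xi/h\to|z_t|\chi_{\{z<v\}}$ boundedly almost everywhere, and $\int_0^t|z_t|\,d\tau\le2$. Cancelling the energy in $\{z(\cdot,t)\ge v\}$ gives \eqref{E: one sided}.
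\end{proof}

\subsection{A density estimate}

\begin{lemma}\label{L: density}
Let $B(x_0,2r)\subset\subset\Omega$ and $t>0$. If $z^\ep(\cdot,t)\to1$ in $L^2(B(x_0,2r))$, then $z^\ep(\cdot,t)>\frac12$ in $B(x_0,r)$ for small $\ep$.
\end{lemma}

\begin{proof}
Suppose that $z^\ep(x_\ep,t)\le\frac12$ with $x_\ep\in B(x_0,r)$ along a subsequence. Let $w(y)=z^\ep(x_\ep+\ep y,t)$, so that $|Dw|\le C$. For integers $1\le n\le r/\ep$, write $B_n=B(0,n)$ and
\[
\mathcal E_n=\int_{B_n}(|Dw|^2+W(w))\,dy,\qquad Y_n=\mathcal E_n+\int_{B_n}(1-w)^2\,dy.
\]
Then $Y_n\ge Y_1\ge c$. For $n+1\le r/\ep$, set $\Delta_n=Y_{n+1}-Y_n+\ep$, and let $\chi$ be a $1$-Lipschitz cut-off equal to $1$ in $B_n$ and to $0$ outside $B_{n+1}$. Apply \eqref{E: one sided}, rescaled, to $v=w+\chi(1-w)$. Since $W(v)\le C(1-v)^2\le C(1-w)^2$, we find
\[
\mathcal E_n\le C\Delta_n.
\]

Let $\Gamma:\R\to[0,1]$ be Lipschitz, equal to $1$ below $-\frac12$ and to $0$ above $0$. We have $|D\Gamma(w)|\le C(|Dw|^2+W(w))$ and $\Gamma(w)\le(1-w)^2$, so $\|D(\chi\Gamma(w))\|_{L^1}\le C\Delta_n$. By the Sobolev inequality,
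\[
|\{w\le-\tfrac12\}\cap B_n|\le C\Delta_n^{d/(d-1)}.
\]
Where $w>-\frac12$, we have $(1-w)^2\le CW(w)$. Altogether, $Y_n\le C(\Delta_n+\Delta_n^{d/(d-1)})$.

Because $Y_n\ge c$, it follows that $Y_{n+1}-Y_n\ge cY_n^{(d-1)/d}$ for small $\ep$. By induction, $Y_n\ge cn^d$. On the other hand, $\mathcal E_n\le C\Delta_n\le Cn^{d-1}$. Taking $n=\lfloor r/\ep\rfloor-1$ gives $\int_{B(x_\ep,r)}(1-z^\ep(x,t))^2\,dx\ge cr^d$ for small $\ep$, a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{P: speed}}

\begin{proof}
\textbf{Step 1: Regularized arrival times.}
Fix $\theta\in(0,1)$, and put $\kappa=(1-\theta)/\eta$ and $S=\kappa g^{\delta/\kappa^2}-\theta$. Until Step 5, $\delta\in(0,1)$ is fixed and so small that $\kappa g-2\theta\le S\le\kappa g$ in $\Omega$. By \eqref{E: G bounds},
\begin{equation}\label{E: arrival}
-\dv\big(D\varphi^\delta(DS)\big)\le(1-\theta)M^\delta(DS)\quad\text{in }\Omega.
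\end{equation}
For $\sigma\ge0$, define
\[
O_\sigma=\{(x,t)\in\Omega\times\R\mid t<S(x)-\sigma\},\qquad\nu^\ep=e_\ep(z^\ep)\,dx\,dt,\qquad\mu^\ep=\ep(z^\ep_t)^2\,dx\,dt.
\]
By hypothesis, $z^\ep=1$ in $O_0\setminus(K\times[0,\infty))$.

\textbf{Step 2: An upper bound.}
Given $\sigma,\delta'>0$ and $m>1$, set
\[
H(x,s,y)=\Theta\big(m\,U^{\delta'}_{DS(x)}(s,y)\big),\qquad v^\ep(x,t)=H\Big(x,\frac{S(x)-\sigma-t}\ep,\frac x\ep\Big).
\]
By Proposition \ref{P: waves}, $H$ is Lipschitz and there is an $s_0$ such that $H=\pm1$ for $\pm s\ge s_0$. If $s_0\ep<\sigma$, then $\{z^\ep(\cdot,t)<v^\ep(\cdot,t)\}\subseteq K$ for every $t$. We apply Lemma \ref{L: one sided} with $v=v^\ep(\cdot,t)$ and integrate over $0<t<\sup_\Omega|S|$. Since $v^\ep=1$ in $O_{\sigma+s_0\ep}$ and the derivatives of $z^\ep$ vanish almost everywhere in $\{z^\ep=1\}$, Fubini's theorem gives
\begin{equation}\label{E: upper eps}
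\nu^\ep(O_{\sigma+s_0\ep})+\int(S-\sigma-s_0\ep-t)_+\,d\mu^\ep\le\iint_{\{z^\ep<v^\ep<1\}}e_\ep(v^\ep)\,dx\,dt+C\ep^d.
\end{equation}
Changing variables from $t$ to $s$, we have $\int_\R e_\ep(v^\ep)\,dt=L(x,\ep^{-1}x)+O(\ep)$, where
\[
L(x,y)=\int_\R\big(\tfrac12a(y)\cD_{DS(x)}H\cdot\cD_{DS(x)}H+W(H)\big)\,ds.
\]
The function $L$ is continuous in $\overline\Omega\times\T^k$, because $\partial_sU^{\delta'}_p>0$.

In particular, the right-hand side of \eqref{E: upper eps} is bounded for each $\sigma>0$, so $\nu^\ep$ and $\mu^\ep$ are locally bounded in $O_0$. From any subsequence we can therefore extract another along which $\nu^\ep\to\nu$ and $\mu^\ep\to\mu$ vaguely in $O_0$ and, by Proposition \ref{P: gamma}, $z^\ep\to2\chi_E-1$ almost everywhere in $O_0$. By monotonicity, $E=\{t<T(x)\}$ for a measurable function $T$ with $S\wedge0\le T\le S$ and $T=S$ outside $K$.

For almost every $x$ with $T(x)>S(x)-\sigma$, we have $z^\ep(x,t)\to1$ uniformly for $t\le S(x)-\sigma+s_0\ep$. For such $x$, the set $\{z^\ep<v^\ep<1\}$ corresponds to a set of values of $s$ whose length tends to zero. By dominated convergence, these $x$ contribute nothing to the limit of the right-hand side of \eqref{E: upper eps}. The contribution of the remaining $x$ is at most
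\[
\lim_{\ep\to0^+}\int_{\{S-T\ge\sigma\}}L(x,\ep^{-1}x)\,dx=\int_{\{S-T\ge\sigma\}}\mathscr T^0_{DS(x)}(H(x,\cdot,\cdot))\,dx.
\]
By \eqref{A: sign}, $W(\Theta(mr))\le W(r)$ for $|r|\le1$, so the last integrand is at most $m^2\varphi^{\delta'}(DS)$. Sending $m\to1$ and $\delta'\to0$, we conclude that
\begin{equation}\label{E: upper}
\nu(O_\sigma)+J(\sigma)\le\int_{\{S-T\ge\sigma\}}\varphi(DS)\,dx,\qquad J(\sigma):=\int(S-\sigma-t)_+\,d\mu.
\end{equation}

\textbf{Step 3: A lower bound.}
Let $\Phi(p,q)=\hat\varphi(p,\sqrt\delta\,q)$, and define a $C^1$ vector field in $\Omega\times\R$ by $\xi(x,t)=D\Phi(DS(x),-1)$. By convexity, homogeneity, and \eqref{E: arrival},
\[
\xi\cdot n\le\Phi(n)\ \text{ for all }n,\qquad\xi\cdot(DS,-1)=\varphi^\delta(DS),\qquad-\dv_{x,t}\xi\le(1-\theta)M^\delta(DS).
\]
The set $O_\sigma\setminus E$ is relatively compact in $\Omega\times\R$. For almost every $\sigma>0$, its reduced boundary consists, up to a null set, of $\partial^*E\cap O_\sigma$ and the graph of $S-\sigma$ over $\{S-T>\sigma\}$. Let $n$ be the inner normal of $E$. The divergence theorem and Proposition \ref{P: gamma} yield
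\begin{equation}\label{E: lower}
\begin{split}
\int_{\{S-T>\sigma\}}\varphi^\delta(DS)\,dx&=\int_{\partial^*E\cap O_\sigma}\xi\cdot n\,d\mathcal H^d-\int_{O_\sigma\setminus E}\dv_{x,t}\xi\,dx\,dt\\
&\le\nu(O_\sigma)+\tfrac\delta2\mu(O_\sigma)+(1-\theta)I(\sigma),
\end{split}
\end{equation}
where
\[
I(\sigma)=\int_\Omega M^\delta(DS)\,(S-T-\sigma)_+\,dx.
\]

\textbf{Step 4: A differential inequality.}
The functions $I$ and $J$ are non-increasing and locally Lipschitz in $(0,\infty)$, and they vanish for large $\sigma$. Almost everywhere,
\[
I'(\sigma)=-\int_{\{S-T>\sigma\}}M^\delta(DS)\,dx,\qquad J'(\sigma)=-\mu(O_\sigma).
\]
Add \eqref{E: upper} and \eqref{E: lower}, and use \eqref{E: concavity}. The terms involving $\nu$ and $\varphi$ cancel, and what remains is
\[
\tfrac\delta2(J-I)'+(J-I)\le-\theta I\quad\text{for almost every }\sigma>0.
\]
Multiplying by $2\delta^{-1}e^{2\sigma/\delta}$ and integrating over $(0,\infty)$, we obtain
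\begin{equation}\label{E: exponential}
\theta\,(e^{2\theta/\delta}-1)\,I(\theta)\le\frac{2\theta}\delta\int_0^\infty e^{2\sigma/\delta}I(\sigma)\,d\sigma\le J(0^+)\le\int_\Omega\varphi(DS)\,dx.
\end{equation}

\textbf{Step 5: Conclusion.}
The gradient $DS$ is bounded independently of $\delta$, and hence $M^\delta(DS)\ge M^1(DS)\ge c$. Thus $|O_\theta\setminus E|\le CI(\theta)$. Since the subsequence in Step 2 was arbitrary, \eqref{E: exponential} implies
\[
\limsup_{\ep\to0^+}\iint_{\{x\in\Omega,\ t<\kappa g(x)-3\theta\}}(1-z^\ep)\,dx\,dt\le\frac{C}{e^{2\theta/\delta}-1},
\]
with $C$ independent of $\delta$. The functions $z^\ep$ depend on neither $\delta$ nor $\theta$. Letting $\delta\to0$ and then $\theta\to0$, we see that $z^\ep\to1$ in $L^1_{\rm loc}(\{x\in\Omega,\ \eta t<g(x)\})$.

Now let $x_0\in\Omega$ and $0<t_0<t_2$ with $\eta t_0<g(x_0)$. Choose $t'\in(t_0,t_2)$ and $r>0$ so that $\eta t'<g$ in $\overline{B(x_0,2r)}\subseteq\Omega$. By monotonicity in time, $z^\ep(\cdot,t')\to1$ in $L^2(B(x_0,2r))$. Lemma \ref{L: density} then gives $u^\ep>\frac12-\ep^{d+1}$ in $B(x_0,r)\times[0,t']$ for small $\ep$. Hence $(x_0,t_0)\in\cP$.
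\end{proof}

\begin{corollary}\label{C: ball}
Let $t_0\ge0$ and $c_0>0$. If the solutions of \eqref{E: main} satisfy $u^\ep(\cdot,t_0)\ge c_0$ in $B(x_0,4r)$ for small $\ep$, then
\[
\{(x,t)\mid t>t_0,\ |x-x_0|^2+2d\Lambda(t-t_0)<r^2\}\subseteq\cP.
\]
\end{corollary}

\begin{proof}
By \eqref{E: G bounds}, $g=r^2-|x-x_0|^2$ belongs to $\sB^-(B(x_0,2r),2d\Lambda)$. By Lemma \ref{L: generation}, Proposition \ref{P: speed} applies to $u^\ep(\cdot,t_0+\ep^{3/2}+\cdot)$ with $K=\overline{B(x_0,r)}$.
\end{proof}

\section{The Phases as Sub- and Supersolutions}\label{S: barriers}

\begin{prop}\label{P: barriers}
Let $Q=\Omega\times(t_1,t_2)$, with $\Omega$ bounded and open and $t_1>0$. Suppose that either
\begin{itemize}
\item[(I)] $\Psi$ is smooth, and $D\Psi\notin\Sigma$ and $\Psi_t<\tr(G(D\Psi)D^2\Psi)$ in $\overline Q$; or
\item[(II)] $\Psi=g-\eta t$ with $g\in\sB^-(\Omega,\eta)$.
\end{itemize}
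If $\{\Psi\ge0\}\cap\partial_pQ\subseteq\cP$, then $\{\Psi>0\}\cap Q\subseteq\cP$.
\end{prop}

In case (I) we use the ansatz of \cite{BS}, as in \cite[Section 9]{M1}. An additional mollification removes the need for second derivatives of $p\mapsto U^0_p$.

\begin{proof}
\textbf{Case (II).}
Let $\Omega'=\Omega\cap\{g>\eta t_1\}$. The open set $\cP$ contains the compact sets $\overline{\Omega'}\times\{t_1\}$ and $\{\Psi\ge0\}\cap(\partial\Omega'\times[t_1,t_2])$. Therefore, for some compact $K\subseteq\Omega'$, it contains the closure of $\{\Psi\ge0\}\cap((\Omega'\setminus K)\times[t_1,t_2])$. By \eqref{E: bulk}, Proposition \ref{P: speed} applies to $u^\ep(\cdot,t_1+\cdot)$ and $g-\eta t_1$ in $\Omega'$.

\textbf{Case (I), Step 1: The corrector.}
For $(x,t)$ near $\overline Q$, write $p=D\Psi$, $X=D^2\Psi$, $\cD=\cD_p$, $U=U^0_p$, $V=\partial_sU$, and $R_l=\partial_{p_l}U^0_p$. Summing over repeated indices, let
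\[
F=X_{il}\big(a_{il}V+a_{ij}\cD_jR_l+\cD_j(a_{ij}R_l)\big).
\]
Integration by parts and differentiation of the formula for $D\varphi$ in Proposition \ref{P: waves} give
\[
\int FV\,dy\,ds=X_{il}\int\big(a_{il}V^2+Va_{ij}\cD_jR_l+\partial_sR_l\,a_{ij}\cD_jU\big)\,dy\,ds=\tr(D^2\varphi(p)X).
\]
Hence $F-\tr(G(p)X)V$ is orthogonal to $V$. For each fixed $(x,t)$, it is therefore the image under $\mathcal L_p$ of an $H^2$ function. By elliptic estimates, that function lies in $BC^2$ and tends to zero as $|s|\to\infty$.

Let $\gamma=\min_{\overline Q}(\tr(G(p)X)-\Psi_t)>0$. We have $W''(U)\ge c$ for large $|s|$, while $V\ge c$ for $s$ in any bounded interval. So we can fix $\beta,\kappa>0$ such that
\[
\gamma V+\beta W''(U)\ge2\kappa\quad\text{in }\overline Q\times\R\times\T^k.
\]
The coefficients of $\mathcal L_p$ and the function $F-\tr(G(p)X)V$ depend continuously on $(x,t)$ in the uniform norm. Patching finitely many of the above solutions with a partition of unity in $(x,t)$, we obtain a smooth map $(x,t)\mapsto P\in BC^2$ such that $P\to0$ uniformly as $|s|\to\infty$ and
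\[
|\mathcal L_pP-F+\tr(G(p)X)V|\le\kappa.
\]

\textbf{Case (I), Step 2: The subsolution.}
Let $U^\ep$ be the mollification at scale $\ep$, with an even kernel, of the $C^1$ map $(x,t)\mapsto U\in BC^2$. In $BC^2$, uniformly in $\overline Q$,
\[
U^\ep-U=o(\ep),\qquad D_{x,t}(U^\ep-U)=o(1),\qquad D^2_xU^\ep=o(\ep^{-1}).
\]
Fix $\sigma>0$, and let $w^\ep(x,t)$ be the value of $U^\ep+\ep(P-\beta)$ at $s=\ep^{-1}(\Psi(x,t)-\sigma)$, $y=\ep^{-1}x$. Under this substitution, the gradient acts as $D_x+\ep^{-1}\cD$, and
\[
D_x\cdot(a\cD U)+\cD\cdot(aD_xU)=F.
\]
When we insert $w^\ep$ into the equation, the terms of order $\ep^{-2}$ cancel because $\cD\cdot(a\cD U)=W'(U)$. We are left with
\begin{align*}
w^\ep_t-\dv(a(\ep^{-1}x)Dw^\ep)+\ep^{-2}W'(w^\ep)&=\ep^{-1}\big(\Psi_tV-F+\mathcal L_pP-\beta W''(U)+o(1)\big)\\
&\le\ep^{-1}(-\kappa+o(1)).
\end{align*}
Thus $w^\ep$ is a classical subsolution in $Q$ for small $\ep$.

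For large $s$ we have $|P|\le\beta/4$, and for all other $s$ we have $U\le1-c$. Therefore $w^\ep\le1-\beta\ep/2$ in $\overline Q$ for small $\ep$. By exponential decay, $w^\ep<-1$ where $\Psi\le0$. Together with \eqref{E: bulk}, these bounds show that $w^\ep\le u^\ep$ on $\partial_pQ$, and hence in $Q$. Since $w^\ep\to1$ locally uniformly in $\{\Psi>\sigma\}\cap Q$ and $\sigma$ is arbitrary, the proof is complete.
\end{proof}

\begin{lemma}\label{L: levels}
Let $v$ be bounded and lower semi-continuous in $\R^d\times[0,\infty)$. Suppose that for every $\ell\in\R$ there is a family of solutions of \eqref{E: main} whose positive phase $\cP_\ell$ satisfies $\{v>\ell\}\cap\{t>0\}\subseteq\cP_\ell\subseteq\{v\ge\ell\}$. Then $v$ is a supersolution of \eqref{E: level set}.
\end{lemma}

\begin{proof}
The classes (I) and (II) are invariant under the addition of constants. Let $\Psi$ belong to one of them, and suppose that $\Psi\le v$ on $\partial_pQ$. If $\ell<\ell'$, then $\{\Psi\ge\ell'\}\cap\partial_pQ\subseteq\cP_\ell$. By Proposition \ref{P: barriers}, $v\ge\ell$ in $\{\Psi>\ell'\}\cap Q$. It follows that $\Psi\le v$ in $Q$.

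For class (II), this is condition (b) with $t_1>0$. The case $t_1=0$ follows by letting $t_1\to0^+$ and using lower semi-continuity. If (a) failed for some $\Psi$ at $(x_0,t_0)$, then $\Psi-|x-x_0|^4-(t-t_0)^2$ would be of class (I) in a small cylinder around that point. After adding a suitable constant, it would lie below $v$ on the parabolic boundary and above $v$ at $(x_0,t_0)$, which is impossible.
\end{proof}

\section{Analysis of the Effective Equation}\label{S: comparison}

\subsection{Two consequences of the definition}

\begin{lemma}\label{L: basic}
Let $u$ be a subsolution of \eqref{E: level set}.
\begin{itemize}
\item[(i)] If $u(\cdot,0)\le\phi_0\in BUC(\R^d)$, then $u(x,t)\le\phi_0(x)+\omega(t)$ for a modulus $\omega$ depending only on $\phi_0$, $d$, and $\Lambda$.
\item[(ii)] $u$ satisfies the upper bound in \eqref{E: curvature bound} in the viscosity sense.
\end{itemize}
The symmetric statements hold for supersolutions.
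\end{lemma}

\begin{proof}
For $N>0$, the function $N|x-x_0|^2$ is in $\sB^+(\Omega,2d\Lambda N)$ for every ball $\Omega$. Taking $\Omega$ large gives
\[
u(x_0,t)\le\sup_x\big(\phi_0(x)-N|x-x_0|^2\big)+2d\Lambda Nt.
\]
The choice $N=t^{-1/2}$ proves (i).

For (ii), suppose that $u-\Psi$ has a local maximum at $(0,t_0)$, say. Let $b$, $p$, and $X$ be the values of $\Psi_t$, $D\Psi$, and $D^2\Psi$ there, and assume that $b>\eta>\Lambda\tr(\Pi_pX\Pi_p)_+$. By \eqref{E: G bounds}, every limit point of $G^\delta(p')$ as $(p',\delta)\to(p,0)$ lies between $0$ and $\Lambda\Pi_p$. Hence $g=p\cdot x+\frac12Xx\cdot x+\kappa|x|^2$ belongs to $\sB^+(B(0,r),\eta)$ for small $\kappa,r>0$. Near $(0,t_0)$,
\[
u(x,t)-u(0,t_0)-g(x)-\eta(t-t_0)\le-\tfrac\kappa2|x|^2+(b-\eta)(t-t_0)+C(t-t_0)^2.
\]
The right-hand side is negative on the parabolic boundary of $B(0,r)\times(t_0-r^3,t_0+r^3)$ for small $r$. This contradicts Definition \ref{D: solution}.
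\end{proof}

\subsection{The penalization}
We penalize by the squared distance to a convex body which is a sum of two pieces. The first is a small Wulff shape, which moves slowly wherever $M$ is large. The second is very flat at the remaining degenerate normals. It can be taken small precisely because those normals have zero length.

\begin{lemma}\label{L: penalization}
Let $\Gamma\subseteq\Sigma$ be a closed cone with $\mathcal H^1(Z\cap\Gamma)=0$, and let $\rho,\eta,L>0$. There is a compact convex set $\mathcal K$ with $0\in\mathcal K\subseteq\overline{B(0,\rho)}$ such that $\psi=(2\rho)^{-1}\dist(\cdot,\mathcal K)^2$ has the following property. If $p_0=D\psi(z_0)\in\Gamma$ and $|p_0|\le L$, then there are a bounded open set $\Omega\ni z_0$ and a $g\in\sB^+(\Omega,\eta)$ such that
\[
g\ge\psi\text{ in }\overline\Omega,\qquad g(z_0)=\psi(z_0),\qquad g>\psi\text{ on }\partial\Omega.
\]
\end{lemma}

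\begin{proof}
\textbf{Step 1: The body $\mathcal K$.}
Choose $r>0$ with $r\varphi(p)\le\rho|p|/2$ for all $p$, and set $m=d/(r\eta)$ and $N=4Ld\Lambda/\eta$. The set
\[
Z'=\{e\in S^{d-1}\cap\Gamma\mid M(e)\le Lm\}
\]
is compact and $\mathcal H^1$-null. Cover it by finitely many balls $B(e_i,r_i)$ with $e_i\in S^{d-1}$, $r_i\le1$, and $N\sum_ir_i\le\rho/2$. For $\delta\ge0$, define
\[
A_i=\Pi_{e_i}+r_i\,e_i\otimes e_i,\qquad h^\delta(p)=N\sum_ir_i\sqrt{|A_ip|^2+\delta}.
\]
Let $\mathcal K$ be the convex set with support function $r\varphi+h^0$. It contains $0$ and lies in $\overline{B(0,\rho)}$.

If $e\in S^{d-1}\cap B(e_i,r_i)$, then $|A_ie|\le2r_i$ and, for all $\zeta\in\R^d$,
\[
|\Pi_e\zeta|\le|\Pi_{e_i}\zeta|+r_i|\zeta\cdot e_i|\le\sqrt2\,|A_i\zeta|.
\]
The second derivative of $p\mapsto|A_ip|$ at $e$ in the direction $\xi$ equals $|A_ie|^{-1}\min_\tau|A_i(\xi-\tau e)|^2$, which is therefore at least $|\Pi_e\xi|^2/(4r_i)$. By homogeneity,
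\begin{equation}\label{E: flat}
D^2h^0(p)\ge\frac{d\Lambda}\eta\,\Pi_p\quad\text{if }0<|p|\le L\text{ and }p/|p|\in Z'.
\end{equation}

\textbf{Step 2: The function $g$.}
The Legendre transform of $\psi$ is $\psi^*=r\varphi+h^0+\frac\rho2|p|^2$. For $\delta\ge0$, let
\[
H^\delta(p)=r\varphi^\delta(p)+h^\delta(p)+\tfrac\rho2|p|^2-\tfrac\rho4|p-p_0|^2,\qquad g^\delta=(H^\delta)^*,\qquad g=g^0.
\]
Each $H^\delta$ is $\frac\rho2$-strongly convex, is $C^2$ if $\delta>0$, and satisfies $|H^\delta-H^0|\le C\sqrt\delta$. Thus $g^\delta\in C^2(\R^d)$ for $\delta>0$, the gradients $Dg^\delta$ are equi-Lipschitz, and $(g^\delta,Dg^\delta)\to(g,Dg)$ uniformly.

Since $z_0\in\partial\psi^*(p_0)=\partial H^0(p_0)$, we have $g(z_0)=\psi(z_0)$ and $Dg(z_0)=p_0$. Testing the supremum that defines $g(z)$ with $p=D\psi(z)$ gives
\[
g\ge\psi+\tfrac\rho4|D\psi-p_0|^2.
\]
In particular, $Dg=D\psi=p_0$ wherever $g=\psi$. For $\sigma>0$, the set $\Omega=\{|Dg-p_0|<\sigma\}$ is open and contains $z_0$, and $g>\psi$ on $\partial\Omega$. It is bounded because it is contained in $\partial H^0(B(p_0,\sigma))$.

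\textbf{Step 3: The barrier inequality.}
For small $\delta>0$ and $z\in\Omega$, the vector $p=Dg^\delta(z)$ lies in $B(p_0,2\sigma)$, and $D^2g^\delta(z)=(D^2H^\delta(p))^{-1}$. To prove that $g\in\sB^+(\Omega,\eta)$, it therefore suffices to show that
\begin{equation}\label{E: key matrix}
G^\delta\le\frac\eta d\,D^2H^\delta\quad\text{in }B(p_0,2\sigma)\text{ for small }\sigma\text{ and }\delta.
\end{equation}

Suppose first that $M(p_0)>m$. By Proposition \ref{P: waves}(iii) and (iv), $M^\delta\ge m$ in a fixed neighborhood of $p_0$ for all small $\delta$. There we have $G^\delta\le m^{-1}D^2\varphi^\delta=\frac\eta d\,rD^2\varphi^\delta$, which gives \eqref{E: key matrix}.

Otherwise $p_0\ne0$ and $p_0/|p_0|\in Z'$. Since $h^\delta\to h^0$ in $C^2$ near $p_0$, \eqref{E: flat} shows that $D^2H^\delta\ge\frac{d\Lambda}\eta\Pi_{p_0}+\frac\rho4\Id$ near $p_0$ for small $\delta$. Now \eqref{E: key matrix} follows from the last bound in \eqref{E: G bounds}.
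\end{proof}

\subsection{The comparison principle}

\begin{prop}\label{P: comparison}
Assume \emph{(A)} or \emph{(B)}. If $u$ is a subsolution and $v$ is a supersolution of \eqref{E: level set}, and $u(\cdot,0)\le\phi_0\le v(\cdot,0)$, then $u\le v$.
\end{prop}

\begin{proof}
Suppose that $(u-v)(\bar x,\bar t)=6\gamma>0$, and fix $\eta>0$ with $4\eta\bar t<\gamma$.

\textbf{Step 1: Doubling the variables.}
In case (A), let $\mathcal C=\{0\}$. In case (B), choose $L_0>0$ with $|\mathcal U(x')-\mathcal U(y')|\le\gamma+L_0|x'-y'|$, and let $\mathcal C=\{w\mid w\cdot e\le-L_0|\Pi_ew|\}$. In both cases,
\[
\phi_0(y+w)\le\phi_0(y)+\gamma\quad\text{for }y\in\R^d,\ w\in\mathcal C.
\]
The cone $\Gamma=\{p\in\Sigma\mid p\cdot w\le0\text{ for all }w\in\mathcal C\}$ equals $\Sigma$ in case (A) and $\{0\}$ in case (B). Thus $\mathcal H^1(Z\cap\Gamma)=0$.

Let $C_0=\|u\|_\infty+\|v\|_\infty$. Given $\rho\in(0,1)$, take $\psi$ from Lemma \ref{L: penalization} with $L=\sqrt{2C_0/\rho}$. Write $\langle x\rangle=\sqrt{1+|x|^2}$. For $\beta>0$, consider the following function of $x,y\in\R^d$, $t,s\ge0$, and $w\in\mathcal C$:
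\[
\Xi=u(x,t)-v(y,s)-\psi(x-y-w)-\frac{(t-s)^2}{2\rho}-4\eta t-\beta\langle x\rangle-\beta\langle y\rangle.
\]
Wherever $\Xi\ge0$, the vector $z=x-y-w$ satisfies $|D\psi(z)|\le L$ and $|z|+|t-s|\le C\sqrt\rho$, with $C$ depending only on $C_0$. Also, by Lemma \ref{L: basic}(i),
\[
u(x,t)-v(y,s)\le\phi_0(x)-\phi_0(x-z)+\gamma+\omega(t)+\omega(s).
\]
We can therefore fix $\rho$ and $t_*>0$ so small that $\Xi\le3\gamma$ whenever $t\wedge s\le t_*$.

For small $\beta$, the function $\Xi$ attains a maximum, of size at least $4\gamma$, at a point $(x_\beta,y_\beta,t_\beta,s_\beta,w_\beta)$. Let $z_\beta=x_\beta-y_\beta-w_\beta$. Along a sequence $\beta\to0$, we have $(z_\beta,t_\beta,s_\beta)\to(z_0,t_0,s_0)$ with $t_0,s_0\ge t_*$. Put
\[
p_0=D\psi(z_0),\qquad b=\rho^{-1}(t_0-s_0).
\]
Maximality with respect to $w$ gives $p_0\cdot w\le0$ for all $w\in\mathcal C$.

\textbf{Step 2: The case $p_0\notin\Sigma$.}
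Since $D\psi$ is $\rho^{-1}$-Lipschitz, we may replace $\psi$ by the paraboloid with Hessian $\rho^{-1}\Id$ that touches it from above at $z_\beta$. We apply the theorem on sums \cite[Theorem 3.2]{CIL} in the variables $(x,t)$ and $(y,s)$. Together with condition (a) and the continuity of $G$ near $p_0$, it gives matrices $X_\beta\le Y_\beta$, bounded independently of $\beta$, such that
\[
b+4\eta\le\tr(G(p_0)X_\beta)+o(1),\qquad b\ge\tr(G(p_0)Y_\beta)-o(1)
\]
as $\beta\to0$. This is impossible, because $G(p_0)\ge0$.

\textbf{Step 3: The case $p_0\in\Sigma$.}
Now $p_0\in\Gamma$. Let $\Omega$ and $g$ be given by Lemma \ref{L: penalization}, and put $m_0=\min_{\partial\Omega}(g-\psi)>0$.

Suppose that $b\ge-2\eta$. Let $f(t)=(2\rho)^{-1}(t-s_\beta)^2+3\eta t$. There is a $\tau\in(0,t_*)$ such that, for all small $\beta$,
\[
f'\ge\eta/2\quad\text{and}\quad f-f(t_\beta)\le m_0/2\quad\text{in }[t_\beta-\tau,t_\beta+\tau].
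\]
Consider $\tilde u(x,t)=u(x,t)-g(x-y_\beta-w_\beta)-\eta t$ in the cylinder
\[
Q=(y_\beta+w_\beta+\Omega)\times(t_\beta-\tau,t_\beta+\tau),
\]
which contains $(x_\beta,t_\beta)$ for small $\beta$. Since $(g-\psi)(z_\beta)\to0$ and $\Omega$ is bounded, maximality of $\Xi$ gives, uniformly in $\overline Q$,
\[
\tilde u(x,t)-\tilde u(x_\beta,t_\beta)\le-(g-\psi)(x-y_\beta-w_\beta)+f(t)-f(t_\beta)+o(1).
\]
The right-hand side is at most $-\eta\tau/2+o(1)$ on the bottom of $Q$, and at most $-m_0/2+o(1)$ on its lateral boundary. This contradicts the fact that $u$ is a subsolution.

If instead $b<-2\eta$, note that $y\mapsto-g(x_\beta-w_\beta-y)$ belongs to $\sB^-(x_\beta-w_\beta-\Omega,\eta)$. Apply the same argument to
\[
\tilde u(y,s)=-v(y,s)-g(x_\beta-w_\beta-y)-\eta s,\qquad f(s)=(2\rho)^{-1}(t_\beta-s)^2-\eta s,
\]
near $s=s_\beta$. It contradicts the fact that $v$ is a supersolution.
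\end{proof}

\section{Proofs of the Main Results}\label{S: proofs}

\begin{proof}[Proof of Theorem \ref{T: main}]
(i) Uniqueness follows from Proposition \ref{P: comparison}. For $\delta>0$, the matrix field $G^\delta$ is continuous and lies between $0$ and $\Lambda\Id$. So \eqref{E: regularized} has a comparison principle and a unique bounded, uniformly continuous viscosity solution \cite{GGIS,CIL}. Translation invariance and the paraboloids of Lemma \ref{L: basic} show that the family $(\phi^\delta)$ is uniformly bounded and equicontinuous.

Let $\phi$ be a subsequential limit. It satisfies condition (a), because $G^\delta\to G$ locally uniformly outside $\Sigma$. If $g\in\sB^-(\Omega,\eta)$, then $g^\delta-\eta t$ is a classical subsolution of the equation in \eqref{E: regularized} in $\Omega\times\R$. Comparing it with $\phi^\delta$ and passing to the limit gives condition (b). The subsolution conditions are symmetric. Thus $\phi$ is the unique solution, and the whole family converges.

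(ii) Let $v$ be $\|\phi_0\|_\infty$ times the characteristic function of $\cP\cup(\{u_0>0\}\times\{0\})$. By Corollary \ref{C: ball} with $t_0=0$, this set is relatively open in $\R^d\times[0,\infty)$, so $v$ is lower semi-continuous. Lemma \ref{L: levels} applies, using the constant solution $1$ for $\ell<0$, the family $(u^\ep)$ for $0\le\ell<\|\phi_0\|_\infty$, and the constant solution $-1$ otherwise. Hence $v$ is a supersolution with $v(\cdot,0)\ge\phi_0$.

Proposition \ref{P: comparison} gives $\phi\le v$, that is, $\{\phi>0\}\cap\{t>0\}\subseteq\cP$. By \eqref{E: bulk}, $u^\ep\to1$ locally uniformly in this set. The negative phase is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T: general}]
\textbf{Step 1: Two candidate limits.}
By a diagonal argument, pass to a subsequence along which $\inf_Bu^\ep_\ell$ and $\sup_Bu^\ep_\ell$ converge for every rational $\ell$ and every rational ball $B\subseteq\R^d\times(0,\infty)$. Let $\cP_\ell$ and $\cN_\ell$ be the phases of $(u^\ep_\ell)$ along this subsequence. For rational $\ell$, they do not change upon passing to a further subsequence. For $t>0$, define
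\[
\underline\phi(x,t)=\sup\{\ell\mid(x,t)\in\cP_\ell\},\qquad\overline\phi(x,t)=\inf\{\ell\mid(x,t)\in\cN_\ell\},
\]
and let both equal $u_0$ at $t=0$. Since $u^\ep_\ell$ is non-increasing in $\ell$, we have $-1\le\underline\phi\le\overline\phi\le1$.

Let $\omega$ be a continuous, non-decreasing modulus of continuity for $u_0$. By periodicity and comparison,
\begin{equation}\label{E: lattice}
u^\ep_{\ell+\omega(|z|)}(x,t)\le u^\ep_\ell(x+z,t)\le u^\ep_{\ell-\omega(|z|)}(x,t)\quad\text{for }z\in\ep\mathbb Z^d.
\end{equation}
Therefore $\underline\phi$ and $\overline\phi$ have modulus $\omega$ in $x$. Corollary \ref{C: ball} then provides a modulus $\tilde\omega$ such that, for $0\le t<t'$,
\begin{equation}\label{E: time modulus}
\underline\phi(x,t')\ge\underline\phi(x,t)-\tilde\omega(t'-t),\qquad\overline\phi(x,t')\le\overline\phi(x,t)+\tilde\omega(t'-t).
\end{equation}

\textbf{Step 2: The two limits agree.}
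Suppose that
\[
\underline\phi(x_0,t_0)<\ell_1<\ell<\ell_2<\overline\phi(x_0,t_0),
\]
where we may take $\ell_1,\ell_2$ rational and $\ell$ such that $|\{u_0=\ell\}|=0$. Choose $r>0$ with $\omega(8r)<\min\{\ell-\ell_1,\ell_2-\ell\}$, and $t_1\in(0,t_0)$ with $2d\Lambda(t_0-t_1)<r^2$.

For all small $\ep$, the ball $B(x_0,4r)$ contains a point where $u^\ep_{\ell_1}(\cdot,t_1)\le\frac12$. Otherwise, Corollary \ref{C: ball}, applied along a further subsequence, would give $(x_0,t_0)\in\cP_{\ell_1}$. Likewise, the ball contains a point where $u^\ep_{\ell_2}(\cdot,t_1)\ge-\frac12$. By \eqref{E: lattice} and the intermediate value theorem, every cell of the lattice $\ep\mathbb Z^d$ inside $B(x_0,4r)$ contains a point where $|u^\ep_\ell(\cdot,t_1)|\le\frac12$. In view of \eqref{E: schauder},
\begin{equation}\label{E: mushy}
\int_{B(x_0,4r)}W(u^\ep_\ell(x,t_1))\,dx\ge c.
\end{equation}

On the other hand, let $\mathcal E(t)=\ep\int e^{-|x|}e_\ep(u^\ep_\ell(\cdot,t))\,dx$. Integration by parts gives
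\[
\mathcal E'\le\ep^2\int e^{-|x|}\big(|\partial_tu^\ep_\ell|\,|a(\ep^{-1}x)Du^\ep_\ell|-|\partial_tu^\ep_\ell|^2\big)\,dx\le\tfrac\Lambda2\,\mathcal E.
\]
At time $\ep^{3/2}$, the density $\ep\,e_\ep(u^\ep_\ell)$ is bounded, by \eqref{E: schauder}. It tends to zero wherever $u_0\ne\ell$, by Lemma \ref{L: generation} and interpolation with the bound on $\ep^2D^2u^\ep_\ell$. Hence $\mathcal E(t_1)\le e^{\Lambda t_1/2}\mathcal E(\ep^{3/2})\to0$, which contradicts \eqref{E: mushy}.

\textbf{Step 3: Conclusion.}
By \eqref{E: time modulus}, the function $\phi=\underline\phi=\overline\phi$ is uniformly continuous. For every $\ell$,
\[
\{\phi>\ell\}\cap\{t>0\}\subseteq\cP_\ell\subseteq\{\phi\ge\ell\},\qquad\{\phi<\ell\}\cap\{t>0\}\subseteq\cN_\ell\subseteq\{\phi\le\ell\}.
\]
The convergence of $u^\ep_\ell$ follows from \eqref{E: bulk}. Lemma \ref{L: levels} and its counterpart for $\cN$ show that $\phi$ is a solution of \eqref{E: level set}, and Lemma \ref{L: basic}(ii) gives \eqref{E: curvature bound}.
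\end{proof}

\end{document}
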